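\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,framed}
\usepackage[hidelinks]{hyperref}
\newcommand{\dbw}{\operatorname{dbw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{class}}
\newcommand{\DB}{\textsc{Directed Bandwidth}}

\begin{document}
\title{The Parameterized Approximability of Scheduling with Maximum Delays: Directed Bandwidth of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating the Directed Bandwidth of Trees}
\institute{}
\maketitle

\begin{abstract}
We study \DB{}, that is, single machine scheduling of unit-time jobs with equal maximum precedence delays. Bodlaender and Mallem proved that this problem is XNLP-complete on directed trees, parameterized by the target value $B$, and conjectured the same for binary trees. We prove their conjecture, and show that even approximation within any constant ratio is XNLP-hard. We then determine the best achievable ratio on directed trees, up to a logarithmic factor in the exponent: ratio $B^{O(\sqrt B)}$ can be reached in polynomial time, while under the Exponential Time Hypothesis no fixed-parameter algorithm has ratio $2^{o(\sqrt B)}$. The lower bounds also hold for undirected \textsc{Bandwidth} on trees of maximum degree three.
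\end{abstract}

\section{Introduction}

This paper is about scheduling unit-time jobs on one machine, when each job must start soon after its direct predecessors. If at most $B-1$ time units may pass between the two jobs of a precedence constraint, then we are looking for a topological ordering of the precedence graph in which every arc has length at most $B$. This is the \DB{} problem.

On graphs with $N$ vertices, dynamic programming solves the problem in $N^{O(B)}$ time~\cite{Saxe,BM}. Bodlaender and Mallem~\cite{BM} showed that it is XNLP-complete in two settings: on directed trees with parameter $B$, and on directed acyclic graphs with parameter $B$ plus width. Their reductions count free positions exactly, and use vertices of degree about $B$ in the case of trees. They conjectured that binary trees are hard as well. Their reductions also leave open whether the problem becomes easy once the delays may be exceeded by some factor.

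In Section~\ref{sec:hard}, we prove the conjecture and strengthen both theorems of~\cite{BM}: for every constant $c$, it is XNLP-hard to tell value at most $B$ from value more than $cB$. Under the Exponential Time Hypothesis (ETH), we rule out every ratio $2^{o(\sqrt B)}$ in $f(B)N^{O(1)}$ time. In particular, no ratio polynomial in the optimum is possible. The same trees give the same lower bounds for undirected \textsc{Bandwidth}.

In Section~\ref{sec:alg}, we show that the square root cannot be improved for directed trees, by giving a polynomial time algorithm with ratio $B^{O(\sqrt B)}$. Both bounds extend to running times between polynomial and $N^{o(B)}$; see Table~\ref{tab}. Section~\ref{sec:tools} develops the tools for the reductions. Earlier work is discussed at the start of each of these three sections.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
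\hline
\emph{Input} & \emph{Section} & \emph{Ratio} & \emph{Result}\\ \hline
binary trees & \ref{sec:xnlp} & any constant & XNLP-hard, parameter $B$\\ \hline
acyclic digraphs & \ref{sec:dag} & any constant & XNLP-hard, parameter $B$ plus width\\ \hline
binary trees & \ref{sec:eth} & $2^{o(\sqrt{B/t})}$ & no $f(B)N^{O(t)}$ time under ETH\\ \hline
directed trees & \ref{sec:alg} & $B^{O(\sqrt{B/t})}$ & $N^{O(t)}$ time\\ \hline
\end{tabular}
\medskip
\caption{Results on \DB{}. Here $t=t(B)\ge1$ and $t=o(B)$.}
\label{tab}
\end{table}

\section{Preliminaries}

\subsection{Definitions}

Depending on the context, $[a,b]$ is a set of integers or a real interval. All real intervals are closed.

\paragraph{Graphs.}
Our trees are directed away from the root. Reversing all arcs gives the same results for trees directed towards the root. A tree is \emph{binary} if every vertex has at most two children. We write $|T|$ for the number of vertices of $T$, and $T_v$ for the subtree formed by $v$ and its descendants. Replacing every arc of $T$ by a directed path with $s$ arcs gives $T^{(s)}$.

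The \emph{bandwidth} of a vertex ordering is the largest distance between the positions of two adjacent vertices. Its minimum over all orderings is $\bw(G)$, and its minimum over all topological orderings is $\dbw(G)$. Thus $\bw(G)\le\dbw(G)$. \textsc{Bandwidth} and \DB{} ask whether these values are at most $B$. An algorithm for either problem has \emph{ratio} $\rho$ if, on every yes-instance, it finds an ordering of the required kind with bandwidth at most $\rho(B)\cdot B$. The \emph{width} of a directed acyclic graph is the largest size of an antichain of its reachability order.

\paragraph{Complexity.}
XNLP consists of the parameterized problems that a non-deterministic algorithm solves in $f(k)N^{O(1)}$ time and $f(k)\log N$ space. Hardness refers to parameterized logspace reductions~\cite{BGNS}. We start from the following problem.

\begin{verse}
\textsc{NNCCM Acceptance}\\
\textbf{Given:} positive integers $k,n_0,r$ in unary, and $r$ \emph{checks} from $([1,k]\times[0,n_0])^2$.\\
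\textbf{Parameter:} $k$.\\
\textbf{Question:} are there values $x_{c,y}\in[0,n_0]$, for each counter $c\in[1,k]$ and round $y\in[1,r]$, that are non-decreasing in $y$ and satisfy $(x_{c,y},x_{c',y})\ne(a,a')$ whenever the $y$th check is $(c,a,c',a')$?
\end{verse}

\begin{theorem}[Bodlaender, Groenland, Nederlof, Swennenhuis~\cite{BGNS}]
\textsc{NNCCM Acceptance} is \textup{XNLP}-complete.
\end{theorem}

By the sparsification lemma~\cite{IPZ}, ETH implies that for some $\varepsilon>0$, \textsc{3-Sat} with $M$ clauses cannot be solved in $O(2^{\varepsilon M})$ time.

\subsection{Relations between Layouts}

We obtain all our orderings by sorting.

\begin{lemma}\label{lem:sort}
Suppose an integer function on the vertices of a tree takes each value at most $w$ times, and grows by an amount in $[0,b]$ along each arc. Sorting by this function, with ties broken by depth, gives a topological ordering of bandwidth less than $(b+1)w$.
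\end{lemma}
\begin{proof}
Each vertex comes after its parent, and the vertices from the parent up to the child take at most $b+1$ values. \qed
\end{proof}

\paragraph{Timings.}
A \emph{timing} of a tree is an integer function $\lambda$ on its vertices such that each arc $vw$ has \emph{duration} $\lambda(w)-\lambda(v)\in\{1,2\}$. The arc is \emph{active} at the steps $t$ with $\lambda(v)\le t<\lambda(w)$. The \emph{load} is the largest number of arcs active at one step. A timing of load $L\ge1$ takes each value at most $L$ times, so it gives $\dbw(T)\le3L$. It also gives a timing of $T^{(s)}$ of load $L$, in which each new arc inherits the duration of the arc it subdivides.

\paragraph{Drawings.}
Fix a positive integer $C$, and view each arc as a segment of length one. A \emph{drawing} of $T$ is a map $\tau$ from the points of $T$ to $\mathbb R$ such that
\begin{itemize}
\item points at distance $x$ in $T$ have images at distance at most $Cx$, and
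\item the image of a directed path with $\ell$ arcs has length at least $\ell$.
\end{itemize}
Any ordering of bandwidth at most $C$, topological or not, becomes a drawing by linear interpolation. If $\tau$ is a drawing of a tree that contains $T^{(s)}$, then $\tau/s$ gives a drawing of $T$. A path \emph{covers} the intervals contained in its image.

\section{Colored Trees and their Amplification}\label{sec:tools}

This section gives two tools. The first turns one unavoidable conflict into a large gap in bandwidth. The second creates such conflicts from arithmetic constraints.

Both build on earlier ideas. Nesting gadgets of very different lengths appears in the Cantor combs of Chung and Seymour~\cite{CS}, and recursive gap amplification for bandwidth in the work of Dubey, Feige and Unger~\cite{DFU}. Mastrolilli and Svensson~\cite{MS} used jobs of different frequencies to create conflicts in shop scheduling. Storing a value in the offset of a long path is the basis of the exact reductions in~\cite{DL,Bod,BGNS,BM}.

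\subsection{Amplification}

Fix positive integers $C$, $K$ and $h$, and put $R=8CKh$.

\begin{definition}
A \emph{colored tree} is a binary tree with a collection of arc-disjoint directed paths, called \emph{letters}. Each letter has a \emph{color}, and a \emph{track} in $[0,K-1]$.
\begin{itemize}
\item A timing is \emph{proper} if all arcs of letters have duration one, and any two such arcs that are active at the same step have equal colors and different tracks.
\item A \emph{$p$-clash} of a drawing is an interval of length one that is covered by $p$ letters of pairwise different colors. The tree is \emph{$p$-forcing} if every drawing has a $p$-clash.
\item A colored tree $P$ is \emph{persistent} if every drawing $\tau$ has an interval $I\subseteq\tau(P)$ of length at least $|P|/h$, in which every subinterval of length $h$ contains a $2$-clash.
\end{itemize}
A \emph{pattern} is a colored tree with colors in $[0,6]$ whose root has one child.
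\end{definition}

\begin{proposition}\label{prop:amp}
Let $j,L\ge1$ be integers, $W=jL$, $C=2^jW$ and $h\ge15W^2C$. From a pattern $P$ with $|P|\ge hR^{7^j}$, one can construct a binary tree $T^*$ with at most $|P|^jR^{2\cdot7^j}$ vertices such that:
\begin{enumerate}
\item[(a)] if $P$ has a proper timing of load at most $L$, then $\dbw(T^*)\le12W$;
\item[(b)] if $P$ is persistent, then $\bw(T^*)\ge2^jW$.
\end{enumerate}
\end{proposition}

\begin{oframed}
\noindent\textbf{Intuition.} We hang copies of $P$ along each letter, at a scale set by the color of the letter. Letters of equal color can run side by side, because their copies take turns. If letters of different colors run side by side, small copies end up inside large ones. Persistence then lets us find one place where all these copies have a clash. So each round doubles the size of the clash, while it adds only $L$ to the load of a proper timing.
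\end{oframed}

\paragraph{Substitution.}
Let $T$ have colors in $[0,Q-1]$, and let $P$ be a pattern. Put $s=|P|R^Q$ and $\theta_a=2|P|R^a$ for $a\in[0,Q-1]$. Note that $K\theta_a$ divides $s$. We build $T\circ P$ from $T^{(s)}$ as follows.

Consider an arc of $T$ in a letter of color $a$ and track $\kappa$, and number the vertices of its subdivision $0,\dots,s$. For each $u\in[0,s/\theta_a-1]$ with $u\equiv\kappa\pmod K$, identify vertex $u\theta_a+1$ with the root of a new copy of $P^{(R^a)}$. We call this an \emph{$a$-copy}. Do so for all arcs of all letters.

The letters of $T\circ P$ are the subdivided letters of the copies, and no others. They keep their tracks from $P$, and color $b$ in an $a$-copy becomes color $7a+b$. The new tree is binary, and
\begin{equation}\label{eq:size}
|T\circ P|\le2s|T|=2|T||P|R^Q.
\end{equation}

\begin{lemma}\label{lem:add}
If $T$ and $P$ have proper timings of loads $L_1$ and $L_2$, then $T\circ P$ has a proper timing of load at most $L_1+L_2$.
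\end{lemma}
\begin{proof}
Let all arcs inherit their durations. Consider the $a$-copy with index $u$ on an arc of $T$ that is active at step $t$. It starts at time $st+u\theta_a+1$ and lasts at most $2R^a(|P|-1)\le\theta_a-2$ steps. So it is active only between times $st+u\theta_a$ and $st+(u+1)\theta_a\le s(t+1)$. Copies with the same $t$ have the same $a$ and different $u$, since the timing of $T$ is proper. Hence at most one copy is active at any step. \qed
\end{proof}

\begin{lemma}\label{lem:nest}
Let $T$ be $p$-forcing, and let $\tau$ be a drawing of $T\circ P$. For each $a$ and each $a$-copy $P'$, let $I(P')\subseteq\tau(P')$ be an interval of length at least $R^a|P|/h$. Then there are colors $a_1>\dots>a_p$ and $a_i$-copies $P_i$ with $I(P_1)\supseteq\dots\supseteq I(P_p)$.
\end{lemma}
\begin{proof}
The drawing $\tau/s$ of $T$ has a $p$-clash. So some interval $I_0$ of length $s$ is covered by subdivided letters $X_1,\dots,X_p$ of $T$, with colors $a_1>\dots>a_p$. Put $a_0=Q$.

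Suppose we have $I_{i-1}\subseteq I_0$ of length at least $R^{a_{i-1}}|P|/h\ge4CK\theta_{a_i}$. Some point $x$ of $X_i$ is mapped to its midpoint. An $a_i$-copy $P_i$ is attached within distance $K\theta_{a_i}$ of $x$, and all its points are within distance $2K\theta_{a_i}$ of $x$. Thus $\tau(P_i)\subseteq I_{i-1}$, and we continue with $I_i=I(P_i)$. \qed
\end{proof}

\begin{lemma}\label{lem:double}
If $T$ is $p$-forcing, $P$ is persistent and $|P|\ge hR^Q$, then $T\circ P$ is $2p$-forcing.
\end{lemma}
\begin{proof}
Take a drawing $\tau$. For each $a$-copy $P'$, apply persistence to $\tau/R^a$. This gives an interval $I(P')\subseteq\tau(P')$ of length at least $R^a|P|/h$. Each of its subintervals of length $hR^a$ contains an interval of length $R^a$ covered by two differently colored letters of $P'$.

Take $P_1,\dots,P_p$ from Lemma~\ref{lem:nest}, and put $a_0=Q$. The interval $J_0=I(P_p)$ lies in every $I(P_i)$ and has length at least $R^{a_0}$. Given $J_{i-1}\subseteq J_0$ of length at least $R^{a_{i-1}}\ge hR^{a_i}$, choose $J_i\subseteq J_{i-1}$ of length $R^{a_i}$ covered by two differently colored letters of $P_i$. Then $J_p$ is covered by letters of $2p$ different colors. \qed
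\end{proof}

\begin{proof}[of Proposition~\ref{prop:amp}]
Let $T_0$ be a single arc, forming a letter of color $0$ and track $0$. It is $1$-forcing. Put $T_{i+1}=T_i\circ P$, with $Q=7^i$.

Let the \emph{comb} $\Gamma$ be a path with vertices $0,\dots,2W$, together with a path of $4WC+2$ arcs, called a \emph{tooth}, starting at each of the vertices $1,\dots,2W$. The comb is a pattern without letters. It has $|\Gamma|\le15W^2C\le h$ vertices, and giving all arcs duration one yields load at most $2W$. We take $T^*=T_j\circ\Gamma$. By~\eqref{eq:size},
\[
|T^*|\le2^{j+2}\,|P|^j\,|\Gamma|\,R^{1+7+\dots+7^j}\le|P|^jR^{2\cdot7^j}.
\]

(a) By Lemma~\ref{lem:add}, $T^*$ has a timing of load at most $1+jL+2W\le4W$.

(b) Suppose $T^*$ has an ordering of bandwidth less than $C$, and let $\tau$ be the resulting drawing. By Lemma~\ref{lem:double}, $T_j$ is $2^j$-forcing.

Consider any drawing of $\Gamma$, shifted so that the root is at $0$. Each tooth starts in $[-2WC,2WC]$ and has an image of length at least $4WC+2$. So it covers $[2WC,2WC+1]$ or the mirror image of this interval. Hence some $W$ teeth cover a common unit interval. In each $a$-copy of $\Gamma$, therefore, $W$ teeth cover an interval of length $R^a\ge R^a|\Gamma|/h$.

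By Lemma~\ref{lem:nest}, some interval of length at least one is covered by $2^jW=C$ vertex-disjoint paths. Pick a non-integer point $z$ in it. Each of these paths has an arc with one end on each side of $z$. The $C$ left ends have different integer positions, so the arc with the leftmost one has length at least $C$. This is a contradiction. \qed
\end{proof}

\subsection{Threads}\label{sec:threads}

A \emph{modular system} has integer variables $\delta_0,\delta_1,\dots$ and $m\ge1$ \emph{tests}, each of the form
\begin{equation}\label{eq:test}
\delta_i-\delta_{i'}\not\equiv e\pmod{q'},\qquad i\ne i'.
\end{equation}
We write $q$ for the largest modulus. A solution is \emph{$n$-bounded} if $\delta_0=0$ and all values lie in $[0,n]$.

\paragraph{Frames.}
Put $\gamma=2C+1$ and $G=2\gamma+1$. A \emph{frame} is a path with $3m+1$ \emph{long letters}, of $G$ arcs each, whose colors are
\[
0,\ 1,2,3,\ 1,2,3,\ \dots,\ 1,2,3.
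\]
Between the $\mu$th letter of color $1$ and the next long letter, we insert a path of two arcs: the \emph{slot} of the $\mu$th test. So a frame has $F=(3m+1)G+2m$ arcs.

A \emph{thread} for a variable is a concatenation of frames, numbered by consecutive integers. The slot of test~\eqref{eq:test} in frame $t$ is
\begin{itemize}
\item a letter of color $4$ in the thread of $\delta_i$, if $t\equiv e\pmod{q'}$;
\item a letter of color $5$ in the thread of $\delta_{i'}$, if $t\equiv0\pmod{q'}$;
\item uncolored in all other cases.
\end{itemize}

\begin{remark}\label{rem:yes}
Let $\delta$ be a solution. Suppose all arcs of threads have duration one, and frame $t$ of the thread of $\delta_i$ starts at time $(t-\delta_i)F$, up to a common shift. Then colored arcs that are active together have equal colors. Indeed, they have the same position in their frames, and colors $4$ and $5$ could meet only at a violated test.
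\end{remark}

We now prove a converse for drawings, in which threads may change speed and fold back. Fix a drawing of a colored tree that contains some threads. The \emph{core} of a letter is its image, shortened by $1/2$ at both ends. A letter is \emph{clean} if its image contains no $2$-clash. The \emph{predecessor} and \emph{successor} of a long letter are the neighboring long letters on its thread. The definitions give the following facts.
\begin{enumerate}
\item[(F1)] The core of a clean letter is disjoint from all cores of other colors.
\item[(F2)] The core of a long letter has length at least $2\gamma$, and is within distance $\gamma$ of the cores of its predecessor and successor.
\item[(F3)] Each point in the image of a frame is within distance $\gamma$ of the core of a long letter of this frame.
\item[(F4)] The core of a colored slot has length at least $1$, and is within distance $1$ of the cores of both adjacent long letters.
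\end{enumerate}
We call a set of long letters \emph{meshed} if the union of their cores is an interval.

\begin{lemma}\label{lem:gear}
Let $X_i$, $i\in A$, be meshed long letters on different threads, and let $U$ be the union of their cores. Suppose that each has a successor and that one has a predecessor $Y$. Suppose also that all these letters are clean, as are any colored slots directly after the $X_i$. Then:
\begin{enumerate}
\item[(a)] all $X_i$ have the same color;
\item[(b)] the successors are meshed, and $U$ separates their cores from the core of $Y$;
\item[(c)] colors $4$ and $5$ do not both occur on slots directly after the $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (F1), as $U$ is connected.

By (F1) and (F2), the cores of $Y$ and of the successors avoid $U$ but are within distance $\gamma$ of it. Those to the right of $U$ therefore contain $\max U+\gamma$, and those to the left contain $\min U-\gamma$. Among long letters, no color can both precede and succeed a given color. So the core of $Y$ is disjoint from the core of every successor. Hence all successors lie on the side of $U$ opposite to $Y$, say the right, and their cores share a point. This proves (b).

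The core of a colored slot after $X_i$ avoids $U$. By (F4), it is within distance $1$ of $U$ and of a core to the right of $U$. As $U$ has length more than $1$, it lies to the right of $U$, and so it contains $\max U+1$. Now (c) follows from (F1). \qed
\end{proof}

\begin{lemma}\label{lem:tests}
For $i\in A$, suppose the thread of $\delta_i$ contains frames $t_i,\dots,t_i+q-1$, and all their letters are clean. Suppose the first letters of the frames $t_i$ are meshed, and one of them has a clean predecessor. Then the values $\delta_i=t_i$ pass all tests whose two variables are indexed by $A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gear}(b) and induction, corresponding long letters of the frames $t_i+u$ are meshed, for each $u\in[0,q-1]$. Suppose test~\eqref{eq:test} fails. Choose $u$ with $t_{i'}+u\equiv0\pmod{q'}$, so that $t_i+u\equiv e\pmod{q'}$. The slots of this test in these two frames have colors $5$ and $4$. This contradicts Lemma~\ref{lem:gear}(c). \qed
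\end{proof}

\section{Hardness of Directed Bandwidth}\label{sec:hard}

We now prove the three lower bounds of Table~\ref{tab}.

Garey et al.~\cite{GGJK} showed that \DB{} is NP-complete on binary trees. Hardness for every class $W[t]$ is due to Bodlaender~\cite{Bod}, and XNLP-completeness to Bodlaender and Mallem~\cite{BM}. Undirected \textsc{Bandwidth} is XNLP-complete on caterpillars~\cite{BGNS}, and under ETH it has no exact $f(B)N^{o(B)}$ time algorithm on trees~\cite{DL}. Dubey, Feige and Unger~\cite{DFU} proved that it is NP-hard to approximate within any constant, even on caterpillars. That result does not exclude fixed-parameter algorithms. We are not aware of an earlier result that excludes constant ratios in fixed-parameter time for either problem.

\subsection{XNLP-hardness for Binary Trees}\label{sec:xnlp}

\begin{theorem}\label{thm:xnlp}
For every constant $c\ge1$, it is \textup{XNLP}-hard, with parameter $B$, to distinguish binary trees $T$ with $\dbw(T)\le B$ from those with $\bw(T)>cB$. In particular, \DB{} is \textup{XNLP}-complete on binary trees, and \textsc{Bandwidth} is \textup{XNLP}-complete on trees of maximum degree three.
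\end{theorem}

Both problems belong to XNLP~\cite{BGNS,BM}. For hardness, take an instance of \textsc{NNCCM Acceptance} with $k$ counters.

\begin{oframed}
\noindent\textbf{Intuition.} As in~\cite{BM}, a floor path acts as a clock. For each counter and each round, a thread branches off the floor through an uncolored path. The speed of that path sets the offset of the thread. After that, the thread cannot slip against the floor without a clash. Threads of consecutive rounds overlap long enough for all their tests to be carried out.
\end{oframed}

\paragraph{The modular system.}
Rename the unknowns $x_{c,y}$ as $x_1,\dots,x_{kr}$. Monotonicity and the checks forbid certain pairs $(x_i,x_{i'})=(a,a')$, where $i\ne i'$ belong to equal or consecutive rounds. A check that names one counter twice forbids at most a single value. Put
\[
d_i=1+i(2n_0+1),\qquad n=n_0d_{kr},\qquad q=2n+1.
\]
All tests have modulus $q$.
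\begin{itemize}
\item For each $i\ge1$, add $\delta_i-\delta_0\not\equiv e$ for every $e\in[0,q-1]$ that is not $d_i$ times an allowed value of $x_i$.
\item For each forbidden pair, add $\delta_i-\delta_{i'}\not\equiv d_ia-d_{i'}a'$.
\end{itemize}
The first tests say that $\delta_i-\delta_0\equiv d_ix_i$ for an allowed value $x_i$. A test of the second kind then fails exactly when $d_i(x_i-a)\equiv d_{i'}(x_{i'}-a')\pmod q$. Both sides lie in $[-n,n]$, so this is an equality. Reducing it modulo $2n_0+1$ gives $x_i-a=x_{i'}-a'$, and since $d_i\ne d_{i'}$, both differences are zero. So the test forbids precisely the intended pair. Hence a yes-instance gives an $n$-bounded solution, and a no-instance gives a system without solutions.

\paragraph{The construction.}
Set $j=4+\lceil\log_2c\rceil$, $K=3k+1$, $L=3k+2$, $W=jL$ and $C=2^jW$. With $F$ as in Section~\ref{sec:threads}, put
\[
\ell=(n+k)F,\qquad D=C(k+\ell+F),\qquad \Lambda=2D+q.
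\]
The \emph{floor} is a thread for $\delta_0$, on track $0$, with frames $0,\dots,(r+3)\Lambda$. For the variable of counter $x$ in round $y$, a \emph{side path} starts at the floor vertex of depth $y\Lambda F+x$. It consists of
\begin{enumerate}
\item a path of $\ell$ uncolored arcs;
\item a thread for this variable, on track $k(y\bmod3)+x$, with $2\Lambda$ frames numbered from $t_y=y\Lambda+2(n+k)$;
\item another path of $\ell$ uncolored arcs.
\end{enumerate}
Call the resulting colored tree $P_0$.

\begin{lemma}\label{lem:flooryes}
If the system has an $n$-bounded solution, then $P_0$ has a proper timing of load at most $3k+1$.
\end{lemma}
\begin{proof}
Start the floor at time $0$, and give all arcs of threads duration one. On the side path of $\delta_i$, give the two uncolored paths total durations $2\ell-\delta_iF-x$ and $\ell+\delta_iF+x$. This is possible, as both numbers lie in $[\ell,2\ell]$. The thread starts at time $(t_y-\delta_i)F$, so Remark~\ref{rem:yes} applies.

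The side path lasts $3\ell+2\Lambda F$ steps, whatever the value of $\delta_i$. As $k+3\ell<\Lambda F$, it runs strictly between times $y\Lambda F$ and $(y+3)\Lambda F$. So only three consecutive rounds can be active together. This bounds the load and shows that the tracks differ. \qed
\end{proof}

\begin{lemma}\label{lem:floorno}
If $P_0$ has a drawing without a $2$-clash, then the system has a solution.
\end{lemma}
\begin{proof}
All letters are clean. Lemma~\ref{lem:gear}(b), applied to single letters, shows that the cores of the long floor letters are disjoint and appear in monotone order.

Take a variable $\delta_i$ of round $y$. Let $X$ be the first letter of its thread, $z$ the midpoint of the core of $X$, and $Y$ the first letter of floor frame $y\Lambda$. Then $z$ is within distance $D$ of the core of $Y$. The floor has at least $\Lambda\ge D$ frames on either side of $Y$, so its image contains $z$. By (F2) and (F3), some long floor letter $Y'$ has a core within distance $\gamma$ of $z$, and this core meets that of $X$. Thus $Y'$ has color $0$ and begins some floor frame $u_i$.

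The cores of $Y$ and $Y'$ are at distance at most $D+\gamma$. Between them lie at least $3|u_i-y\Lambda|$ disjoint cores of length at least $2\gamma$. Hence $|u_i-y\Lambda|\le D$, and in particular $u_i\ge1$.

Put $\delta_i=t_y-u_i$ and $\delta_0=0$. By Lemma~\ref{lem:gear}(b) and induction, for each $t\in[u_i,u_i+2\Lambda-1]$, the first letter of floor frame $t$ is meshed with the first letter of frame $t+\delta_i$ of this thread. For two variables of equal or consecutive rounds, these ranges of $t$ share at least $\Lambda-2D=q$ consecutive values. Now take any test, and apply Lemma~\ref{lem:tests} to the floor and the threads of its variables. It shows that the values $t+\delta_i$ pass the test for a suitable $t$, and hence so do the values $\delta_i$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:xnlp}]
Put $S=|P_0|$, $h=\max\{6CS,15W^2C\}$, $R=8CKh$ and $E=hR^{7^j}$. Take an uncolored path with $2SE$ arcs, the \emph{carrier}. For each $u\in[0,E-1]$, identify its vertex of depth $2Su+1$ with the root of a copy of $P_0$. This gives a pattern $P$ with $E\le|P|\le3SE$.

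For a yes-instance, give the arcs of the carrier duration one and time the copies by Lemma~\ref{lem:flooryes}. Each copy lasts at most $2S-2$ steps, so no two are active together. The timing is proper and has load at most $L$.

For a no-instance, take any drawing of $P$. The image $I$ of the carrier has length at least $2SE\ge|P|/h$. Each point of the carrier is within distance $3S$ of all points of some copy. So every subinterval of $I$ of length $h$ contains the image of a copy, and thus a $2$-clash by Lemma~\ref{lem:floorno}. Hence $P$ is persistent.

Output the tree $T^*$ of Proposition~\ref{prop:amp} and $B=12W=O(k)$. Then $\dbw(T^*)\le B$ for a yes-instance, and $\bw(T^*)\ge16cW>cB$ for a no-instance. As $j$ is constant, all numbers involved are polynomial in the input size. The pattern and each of the $j+1$ substitutions can be written out using a constant number of counters, so the reduction runs in logarithmic space. \qed
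\end{proof}

\subsection{Directed Acyclic Graphs of Bounded Width}\label{sec:dag}

\begin{theorem}\label{thm:dag}
For every constant $c\ge1$, it is \textup{XNLP}-hard, with parameter $B$ plus width, to distinguish directed acyclic graphs of directed bandwidth at most $B$ from those of directed bandwidth more than $cB$.
\end{theorem}
\begin{proof}
We add arcs to the tree $T^*$ of Section~\ref{sec:xnlp}. Its \emph{main paths} are the subdivisions of $T_0$, of the carriers, of the floors and of the side paths. Each subtree hanging from a main path is either a comb or begins with a main path of its own.

Let such a subtree hang from vertex $v$ of main path $Y$. Let $w$ be the end of its own main path or, for a comb, any of its leaves. The durations chosen above define a timing $\lambda$ of $T^*$ for all values $\delta_i\in[0,n]$, whether or not these form a solution. The number $d=\lambda(w)-\lambda(v)$ does not depend on these values. Moreover, $Y$ continues for at least $d+1$ arcs of duration one after $v$. This follows from the bounds on the durations of copies and side paths given above. We add an arc from $w$ to the vertex $d+1$ arcs after $v$ on $Y$.

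All new arcs have duration one, so the graph is acyclic. For a yes-instance, sorting by the timing still gives bandwidth at most $B$. For a no-instance, the lower bound carries over from $T^*$.

It remains to bound the width. The \emph{span} of a hanging subtree is the part of $Y$ from $v$ to the last head of its new arcs. By induction, every vertex of the subtree lies on a directed path from the start to the end of its span. So the subtrees of $Y$ met by an antichain have pairwise intersecting spans, and these spans share a vertex. A vertex of $Y$ lies in the spans of at most $3k$ side paths and of at most one other subtree. The antichain also has at most one vertex on $Y$. Main paths are nested at most $3j+1$ deep, and a comb has width $2W$. The width is thus at most $2W(3k+2)^{3j+1}$. \qed
\end{proof}

\subsection{A Lower Bound under ETH}\label{sec:eth}

\begin{theorem}\label{thm:eth}
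Let $t(B)\ge1$ and $\rho(B)\ge2$ satisfy $t(B)\log^2\rho(B)=o(B)$, and let $f$ be any function. Unless ETH fails, no algorithm with running time $f(B)N^{O(t(B))}$ distinguishes binary trees $T$ with $\dbw(T)\le B$ from those with $\bw(T)>\rho(B)\cdot B$.
\end{theorem}

With $t=1$, this excludes ratio $2^{o(\sqrt B)}$ in fixed-parameter time. With constant $\rho$, it excludes every constant ratio in $f(B)N^{o(B)}$ time.

\begin{oframed}
\noindent\textbf{Intuition.} In Proposition~\ref{prop:amp}, the size of $P$ is raised to the power $j$, but $h$ is raised to a power exponential in $j$. So we need a pattern in which clashes recur very frequently. We store many Boolean values in one offset, as its residues modulo small primes. The offsets are exponentially large, but every test repeats with a polynomial period.
\end{oframed}

\begin{lemma}\label{lem:sat}
Fix $k\ge1$. A \textsc{3-Sat} formula with $M$ clauses can be turned in polynomial time into a modular system on $\delta_0,\dots,\delta_k$, with $m,q\le M^{O(1)}$, such that the following holds for $n=2^{18\lceil M/k\rceil}M^{2k}$. If the formula is satisfiable, then the system has an $n$-bounded solution. Otherwise it has no solution.
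\end{lemma}
\begin{proof}
We may assume that $M$ is large and that no clause is trivially true. Split the clauses into groups $1,\dots,k$ of size at most $\lceil M/k\rceil$. Let $V_{ii}$ be the set of Boolean variables of group $i$. For $i<i'$, let $V_{ii'}$ contain those that occur in groups $i$ and $i'$, but in no group in between. Group $i$ \emph{owns} the $k$ sets that have $i$ as an index. Each of its variables lies in at most three of them.

Let $b=\lceil\log_2M\rceil$. Cut each set into as few \emph{packets} of at most $b$ variables as possible. There are at most $6M$ packets, and each group owns at most $9\lceil M/k\rceil/b+k$ of them. Give each packet its own prime between $2^b$ and $M^2$. The primes owned by a group have product at most $n$. An integer \emph{encodes} an assignment to a packet through the lowest bits of its residue modulo the prime of the packet. Every assignment can be encoded. We add two kinds of tests.
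\begin{itemize}
\item For each packet of $V_{ii'}$ with $i<i'$ and prime $p$, add $\delta_i-\delta_{i'}\not\equiv e\pmod p$ for all $e\in[1,p-1]$.
\item For each group $i$ and each set of at most three packets that it owns, let $q'$ be the product of their primes. Add $\delta_i-\delta_0\not\equiv e\pmod{q'}$ for each residue $e$ whose assignments to these packets contradict each other or falsify a clause of group $i$.
\end{itemize}
All moduli are at most $M^6$. By the Chinese remainder theorem, a satisfying assignment gives an $n$-bounded solution.

Conversely, take a solution. By the second kind of test, $\delta_i-\delta_0$ encodes a consistent assignment that satisfies group $i$. By the first kind, consecutive groups containing a variable agree on it. So the formula is satisfiable. \qed
\end{proof}

\paragraph{The construction.}
Take a modular system with $K$ variables $\delta_0,\dots,\delta_{K-1}$, a bound $n$, and an integer $\Lambda\ge4C(n+2K+q+1)$. Put $\ell=(n+K)F$.

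The pattern $P$ starts with the \emph{barrier}, a letter with $\Lambda F$ arcs, color $6$ and track $0$. It continues with $K$ uncolored arcs. At the head of the $(i+1)$st of these arcs, we start a path of $\ell$ uncolored arcs, followed by a thread for $\delta_i$ on track $i$, with frames $0,\dots,\Lambda+q$. Frames $1,\dots,\Lambda$ form the \emph{body} of the thread. We have $\Lambda\le|P|\le3K\Lambda F$.

\begin{lemma}\label{lem:staryes}
If the system has an $n$-bounded solution, then $P$ has a proper timing of load at most $K$.
\end{lemma}
\begin{proof}
Give the path of $\ell$ arcs before the thread of $\delta_i$ total duration $2\ell-\delta_iF-(i+1)$, which lies in $[\ell,2\ell]$. Give all other arcs duration one. The barrier ends before any thread starts, and Remark~\ref{rem:yes} applies to the threads. The load is at most the number of leaves, which is $K$. \qed
\end{proof}

\begin{lemma}\label{lem:starno}
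If the system has no solution and $h\ge\max\{12K,\,2C(q+2)F\}$, then $P$ is persistent.
\end{lemma}
\begin{proof}
Take a drawing, shifted so that the barrier ends at $0$, and put $Z=\Lambda F/4$. Every body starts within distance $C(K+\ell+F)\le Z$ of $0$. The barrier and the bodies have images of length at least $4Z$, so each covers $[Z,2Z]$ or $[-2Z,-Z]$. Hence one of these two intervals, say $I$, is covered either by the barrier and some body, or by all bodies. Its length is $Z\ge|P|/h$.

Let $J\subseteq I$ have length $h$ and midpoint $z$. By (F3), a body that covers $I$ has a long letter $X$ whose core is within distance $\gamma$ of $z$. All points in the image of $X$ are within distance $\gamma+CG\le CF$ of $z$, so they lie in $J$. If the barrier covers $I$, it forms a $2$-clash with $X$ inside $J$.

Otherwise all bodies cover $I$. Suppose $J$ contains no $2$-clash. Apply (F3) to the midpoint of the core of $X$. By (F2), this gives a long letter in each other body whose core meets that of $X$. Together with $X$, we have meshed letters $X_0,\dots,X_{K-1}$, one in each body, and each has a point mapped within distance $CF$ of $z$.

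On each thread, consider the frame of $X_i$, the frame before it, and the $q$ frames after it. They are mapped within distance $C(q+2)F\le h/2$ of $z$, so all their letters are clean. Apply Lemma~\ref{lem:gear} repeatedly. At every step the letters are meshed and have equal colors, so all threads reach their next letter of color $0$ at the same step. Lemma~\ref{lem:tests} now gives a solution of the system, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:eth}]
Suppose such an algorithm exists. Fix a large constant $B$, and put
\[
j=5+\lceil\log_2\rho(B)\rceil,\quad K=L=\Big\lfloor\frac B{12j}\Big\rfloor,\quad k=K-1,\quad W=jL,\quad C=2^jW.
\]
Since $j^2=o(B)$, we have $k=\Theta(B/j)$ and $B/24\le W\le B/12$.

Given a formula with $M$ clauses, take the system of Lemma~\ref{lem:sat}. Put
\[
h=\max\{12K,\ 2C(q+2)F,\ 15W^2C\},\qquad R=8CKh,
\]
and build $P$ with $\Lambda=\max\{4C(n+2K+q+1),\ hR^{7^j}\}$. Let $T^*$ be the tree of Proposition~\ref{prop:amp}. By Lemmas~\ref{lem:staryes} and~\ref{lem:starno}, $\dbw(T^*)\le B$ if the formula is satisfiable, and $\bw(T^*)\ge2^jW>\rho(B)\cdot B$ otherwise.

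Both $h$ and $R$ are polynomial in $M$. So $|T^*|\le2^{18jM/k}\operatorname{poly}(M)$, where the polynomial depends on $B$. The tree can be built in time polynomial in its size. We therefore decide satisfiability in time
\[
2^{O(t(B)j^2M/B)}\operatorname{poly}(M),
\]
where the constant in the exponent does not depend on $B$. Since $t(B)j^2/B$ tends to $0$, a large enough $B$ contradicts ETH. \qed
\end{proof}

\section{An Approximation Algorithm for Directed Trees}\label{sec:alg}

This section shows that Theorem~\ref{thm:eth} is nearly optimal for \DB{}.

For undirected trees, Dregi and Lokshtanov~\cite{DL} obtain ratio $B^{O(B)}$ in polynomial time. Chudnovsky, Lokshtanov and Nevo~\cite{CLN} recently gave a fixed-parameter algorithm for all undirected graphs, with a doubly exponential ratio. From~\cite{DL} we take the recursive step that replaces subtrees by paths of the same size and loses a factor polynomial in $B$. Our contribution is to reduce the depth of such a recursion from $O(B)$ to $O(\sqrt B)$ in the directed setting.

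\begin{theorem}\label{thm:alg}
Given a directed tree $T$ with $N$ vertices and integers $1\le t\le B$, one can in $N^{O(t)}$ time either conclude that $\dbw(T)>B$, or find a topological ordering of bandwidth at most $(4B)^{10\lceil\sqrt{B/t}\,\rceil}$.
\end{theorem}

\begin{oframed}
\noindent\textbf{Intuition.} Take $t=1$. In polynomial time, dynamic programming can follow $O(\sqrt B)$ paths at once, if each has only $N^{O(1/\sqrt B)}$ relevant positions. We therefore split the subtree sizes into about $\sqrt B$ classes, and work on each class at its own resolution. If this dynamic program fails, we learn that about $\sqrt B$ further paths must pass an already crowded place. Along a branch of the tree, this can happen only about $\sqrt B$ times.
\end{oframed}

\paragraph{Layerings.}
A \emph{$B$-layering} of a tree is an integer function $\lambda$ that is $0$ at the root, grows by $0$ or $1$ along each arc, and takes each value at most $B$ times. The vertices with a given value form a \emph{layer}. A connected subgraph meets a consecutive range of layers. If $f$ is a topological ordering of bandwidth at most $B$, with positions counted from $0$, then $\lfloor f/B\rfloor$ is a $B$-layering.

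\paragraph{Hairs and parts.}
Let $H$ be a subtree of $T$ that contains the root. Replace each component of $T-H$ by a directed path with equally many vertices, attached to the same vertex of $H$. We call these paths \emph{hairs}, and the resulting tree $T[H]$.

Suppose $T[H]$ has a topological ordering of bandwidth at most $b_1$, and each component has one of bandwidth at most $b_2$, where $b_2\ge1$. Put the $x$th vertex of each component in the place of the $x$th vertex of its hair. This \emph{combined} ordering of $T$ is topological and has bandwidth at most $b_1b_2$.

Fix any partition of $V(H)$ into directed paths that end in leaves of $H$. The \emph{part} of such a path $Y$ consists of $Y$ and the components of $T-H$ attached to it. The parts are connected and partition $V(T)$. If $Y$ ends in $v$, then its part contains $T_v$.

\begin{lemma}\label{lem:dp}
Let $d,g\ge1$ be integers, and suppose $|T_v|\ge d$ for each leaf $v$ of $H$. There is an algorithm with running time $(4|T|/d)^{O(g)}|T|^{O(1)}$ that either fails or returns a topological ordering of $T[H]$ of bandwidth at most $(4B)^5$. It does not fail if $T$ has a $B$-layering in which each layer meets at most $g$ parts.
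\end{lemma}
\begin{proof}
The algorithm checks the bandwidth of its output, and fails if it is too large. Apart from the running time, we may therefore assume in the analysis that such a layering $\lambda$ exists. The algorithm does not know $\lambda$.

\smallskip\noindent\emph{Step 1: removing the hairs.}
For a hair attached at $v\in Y$, map its $x$th vertex to the vertex $\lfloor x/B\rfloor$ arcs after $v$ on $Y$. To make this possible, extend $Y$ by a \emph{tail} of as few new vertices as necessary. Let $Y'$ be the extended path and $H'$ the extended tree. Together with the identity on $H$, we get a map $\pi$ from $T[H]$ to $H'$ that sends each arc to an arc or to a single vertex. Extend $\lambda$ from $H$ to a function $\lambda'$ on $H'$ that grows by one along each tail arc.

Suppose the hair of a component $S$, attached at $v$, has a vertex mapped to $u$, which lies $y$ arcs after $v$. Then $S\cup\{v\}$ has more than $yB$ vertices. So it meets all layers from $\lambda(v)$ to $\lambda(v)+y$, and these include layer $\lambda'(u)$. This has the following consequences.
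\begin{enumerate}
\item[(i)] Each vertex $u$ of $H'$ has at most $3B^2$ preimages under $\pi$. Indeed, each such $S$ meets layer $\lambda'(u)$ or $\lambda'(u)+1$. So at most $2B$ hairs contribute, with at most $B$ vertices each.
\item[(ii)] If $Y'$ meets layer $i$ of $\lambda'$, then the part of $Y$ meets layer $i$ of $\lambda$. In particular, a layer has at most $B$ tail vertices, so $\lambda'$ is a $2B$-layering.
\item[(iii)] Any $d$ consecutive layers of $\lambda'$ meet at most $3B$ paths $Y'$. Indeed, by (ii) the part of such a path meets these layers. It is connected and has at least $d$ vertices, so it has at least $d$ vertices in these layers and the $d$ layers on either side. Those $3d$ layers hold at most $3dB$ vertices.
\end{enumerate}

\noindent\emph{Step 2: ordering the milestones.}
A \emph{milestone} is a vertex of $H'$ whose depth is divisible by $d$. The milestones form a tree $M$, in which the parent $u^-$ of $u$ is the ancestor $d$ arcs above $u$. If the part of $Y$ has $w\ge d$ vertices, then $Y'$ has at most $w$ vertices, and so at most $w/d+1\le2w/d$ milestones. Hence $|M|\le2|T|/d$.

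A \emph{state} is the set of milestones in a union of at most $g$ subtrees $H'_z$. The milestone sets of single subtrees form a laminar family, which has fewer than $2|M|$ nonempty members. So there are at most $(4|T|/d)^g$ states. We allow a move from state $U$ to state $U'\subseteq U$ if $U\setminus U'$ has size at most $5B$ and contains each milestone of $U$ that has no parent in $U$. The algorithm searches for a sequence of moves from $V(M)$ to $\emptyset$, and fails if there is none. This takes the claimed time.

Such a sequence is given by $U_i=\{u\in V(M):\lambda'(u)\ge id\}$, for $i=0,1,\dots$. First, the vertices of $H'$ with $\lambda'\ge id$ form subtrees whose roots lie in layer $id$, on different paths $Y'$. By (ii) there are at most $g$ such roots, so $U_i$ is a state. Second, $\lambda'$ grows by at most $d$ along an arc of $M$, so a milestone without a parent in $U_i$ is not in $U_{i+1}$. Third, $d$ consecutive layers contain at most $2Bd$ vertices of $H'$, and by (iii) these form at most $3B$ subpaths of the paths $Y'$. So they contain at most $2B+3B$ milestones.

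Conversely, take any sequence of moves, and assign to each milestone the index of the last state containing it. States are closed under taking descendants, so this is a $5B$-layering of $M$. Lemma~\ref{lem:sort} turns it into a topological ordering $f$ of $M$ of bandwidth at most $10B$.

\smallskip\noindent\emph{Step 3: interpolation.}
For the root $u$ of $M$, read $f(u^-)$ as $f(u)-1$. The \emph{block} of a milestone $u$ consists of the vertices $v$ of $H'$ that lie $x\in[0,d-1]$ arcs below $u$. For these, put
\[
\varphi(v)=(d-x)f(u^-)+xf(u).
\]
Along each arc leaving such a vertex $v$, including an arc into the next block, $\varphi$ grows by $f(u)-f(u^-)\in[1,10B]$.

If a value $\alpha$ occurs in the block of $u$, then $\alpha/d<f(u)\le\alpha/d+10B$. So it occurs in at most $10B$ blocks. Within one block, the vertices of value $\alpha$ have equal depth, and hence lie on different paths $Y'$. A block lies in $d$ consecutive layers, so by (iii) there are at most $3B$ of them. By (i), the function $\varphi\circ\pi$ takes each value at most $90B^4$ times. Lemma~\ref{lem:sort} gives a topological ordering of $T[H]$ of bandwidth at most $(10B+1)\cdot90B^4\le(4B)^5$. \qed
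\end{proof}

\paragraph{The algorithm.}
Put $\sigma=\lceil\sqrt{B/t}\,\rceil$ and $n=\lceil N^{1/\sigma}\rceil$. If $N\le2^\sigma$, return any topological ordering. If some vertex has more than $B$ children, report that $\dbw(T)>B$. Otherwise put $\cl(v)=\lfloor\log_n|T_v|\rfloor\in[0,\sigma]$ for each vertex $v$.

Working from the leaves upwards, we compute a \emph{rank} for each vertex $v$ and a topological ordering of $T_v$. Leaves have rank $0$. For any other vertex $v$, let $r$ be the largest rank of a child. Let $H$ consist of $v$ and of its proper descendants of rank $r$ and class $\cl(v)$. This is a subtree, because rank and class never increase along an arc. Run Lemma~\ref{lem:dp} on $T_v$ and $H$, with $d=n^{\cl(v)}$ and $g=2t\sigma$.
\begin{itemize}
\item If it returns an ordering of $T_v[H]$, put $\rk(v)=r$.
\item If it fails, put $\rk(v)=r+1$ and reset $H$ to $\{v\}$. Now $T_v[H]$ has at most $B$ hairs, so sorting it by depth gives bandwidth less than $2B$.
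\end{itemize}
In both cases, combine the ordering of $T_v[H]$ with the orderings already found for the components of $T_v-H$.

\begin{lemma}\label{lem:rank}
Every $B$-layering of $T_v$ has a layer with more than $t\sigma\cdot\rk(v)$ vertices.
\end{lemma}
\begin{proof}
We use induction. The claim is clear for leaves, and it is inherited if $v$ has the same rank as a child. So suppose that Lemma~\ref{lem:dp} failed at $v$, and take a $B$-layering of $T_v$. Then some layer $i$ meets at least $2t\sigma+1$ of the parts used in that call. Each of them contains $T_u$ for some $u\ne v$ of rank $r$. By induction, each has a \emph{peak}: a layer containing more than $t\sigma r$ of its vertices.

Choose $t\sigma+1$ of these parts whose peaks are all at least $i$, or all at most $i$. Among them, take one whose peak is closest to $i$. Each of the other $t\sigma$ parts is connected and meets both layer $i$ and its own peak, so it meets the chosen peak as well. That layer has more than $t\sigma(r+1)$ vertices. \qed
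\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
We have $t\sigma^2\ge B$. So if the root has rank at least $\sigma$, Lemma~\ref{lem:rank} shows that $T$ has no $B$-layering, and we report that $\dbw(T)>B$.

Otherwise we return the ordering found at the root. In both cases of the algorithm, the root of each component of $T_v-H$ has a smaller sum of rank and class than $v$. By induction, the ordering of $T_v$ has bandwidth at most $(4B)^{5(\rk(v)+\cl(v)+1)}$. At the root, this is at most $(4B)^{10\sigma}$.

In each call of Lemma~\ref{lem:dp}, we have $4|T_v|/d\le4n\le N^{4/\sigma}$, because $N>2^\sigma$. Since $g=2t\sigma$, each of the at most $N$ calls takes $N^{O(t)}$ time. \qed
\end{proof}

\section{Discussion}

Several questions remain open.

First, Theorems~\ref{thm:eth} and~\ref{thm:alg} show that, under ETH, the best ratio of a fixed-parameter algorithm on directed trees is $2^{B^{1/2+o(1)}}$. They differ by a factor $\log B$ in the exponent, and we have not closed this gap. The algorithm loses a factor polynomial in $B$ at each level of its recursion, whereas the reduction gains a factor two.

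Second, our algorithm uses the directions of the arcs. For undirected trees, Theorem~\ref{thm:eth} shows that the ratio $B^{O(B)}$ of~\cite{DL} cannot be made polynomial under ETH. We do not know whether it can be lowered to $B^{O(\sqrt B)}$. We also do not know the best ratio for general directed acyclic graphs.

Finally, Bodlaender and Mallem~\cite{BM} also ask about directed caterpillars, and about directed trees parameterized by width. The trees in our reductions are not caterpillars and have unboundedly many leaves, so our results do not settle these two cases.

\end{document}
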